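\documentclass[reqno]{article}

\usepackage{mathtools,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{THEO}{Theorem}
\renewcommand{\theTHEO}{\Alph{THEO}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\dd}{\,\mathrm d}

\title{Zero asymptotics for successive derivatives of functions with singular sets of dimension less than one}
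\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By P\'olya's shire theorem, the zeros of high derivatives of a meromorphic function gather on the Voronoi diagram of its poles. H\"agg and Shapiro recently found the limiting zero distribution for hyperexponential functions $(P/Q)\exp(S/T)$. We prove that the Voronoi law holds for every single-valued analytic function whose singular set is nonempty and has Hausdorff dimension less than one. No growth condition is imposed, and the singularities need not be isolated or countable. The bound on the dimension is sharp: for a generic function holomorphic outside a certain Cantor set of finite length, the zero-counting measures diverge. We also determine which isolated singularities carry atoms, and we extend the law to branch points of finite order. Finally, we find the distribution of the zeros that escape to infinity in the hyperexponential case, which answers a question of H\"agg and Shapiro.
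\end{abstract}

\section{Introduction}

\subsection{Short historical account}
P\'olya \cite{Po} proved in 1922 that the zeros of the successive derivatives of a meromorphic function with poles accumulate exactly at the points having at least two nearest poles. R\aa dstr\"om \cite{Rad} studied such accumulation points for general analytic functions, and Shaw and Prather \cite{SP} treated algebraic singularities.

Results that count the zeros are more recent. B\o gvad and H\"agg \cite{BH} found the limit measure for rational functions, and H\"agg \cite{H} allowed an additional factor $e^{p}$ with $p$ a polynomial. B\o gvad, Shapiro, Tahar and Warakkagun \cite{BSTW} obtained a law on compact translation surfaces, which covers algebraic functions; they also sketched an extension that permits an essential singularity at infinity. Iterates of constant-coefficient operators on rational functions are treated in \cite{NHKU}. For finite essential singularities, the strongest result we know is the following.

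\begin{THEO}[H\"agg--Shapiro \cite{HS}]\label{th:HS}
Let $f=(P/Q)\exp(S/T)$, where $P/Q\not\equiv0$ and $S/T$ are reduced rational functions and $T$ is nonconstant. Let $a_1,\dots,a_N$ be the distinct zeros of $QT$, let $m_i\ge0$ be the order of $T$ at $a_i$, and put $h=\max(\deg S-\deg T,0)$. Then $f^{(n)}$ has $\kappa n+O(1)$ zeros, where $\kappa=N-1+\sum_i m_i+h$. Their counting measures, divided by $n$, converge vaguely on $\C$ to
\[
\sum_i m_i\delta_{a_i}+\frac1{2\pi}\sum_{i<j}\frac{|a_i-a_j|}{|z-a_i|\,|z-a_j|}\dd\ell\big|_{E_{ij}},
\]
where $E_{ij}$ is the Voronoi edge between $a_i$ and $a_j$ and $\ell$ is length.
\end{THEO}

The proof in \cite{HS} uses a polynomial recurrence and saddle-point expansions, both of which depend on the explicit form of $f$. It does not apply to $\sin(1/z)+e^{1/(z-1)}$ or to $1/\sin(1/z)$, for example. It also leaves about $hn$ zeros unlocated, and their distribution is the first open problem listed in \cite{HS}.

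\subsection{Our setup}
We replace the formula for $f$ by a condition on its singular set alone.

\begin{defn}
A closed set $\Sigma\subset\C$ is \emph{negligible} if it is totally disconnected and, for every simply connected domain $G\subsetneq\C$, the set $\Sigma\cap\partial G$ has harmonic measure zero in $G$.
\end{defn}

Every closed set of Hausdorff dimension less than one is negligible, and so is every closed subset of zero length of a rectifiable curve; see Subsection~\ref{sec:negligible}.

Unless stated otherwise, $\Sigma$ is a nonempty negligible set and $f$ is holomorphic on $\Omega:=\C\setminus\Sigma$, with no holomorphic extension to any point of $\Sigma$. The last condition only excludes entire functions, because closed subsets of negligible sets are negligible. The points of $\Sigma$ are called \emph{sites}. Put
\[
\rho(z):=\dist(z,\Sigma),\qquad \N(z):=\{a\in\Sigma:|z-a|=\rho(z)\},\qquad
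\Vor(\Sigma):=\{z:\#\N(z)\ge2\}.
\]
We study
\begin{equation}\label{eq:objects}
c_n:=\frac{f^{(n)}}{n!},\qquad u_n:=\frac1n\log|c_n|,\qquad
\mu_n:=\frac1{2\pi}\Delta u_n=\frac1n\sum_{z\in\Omega:\,f^{(n)}(z)=0}\delta_z .
\end{equation}
Zeros are always counted with multiplicity. We divide by $n$ since $f^{(n)}$ may have infinitely many zeros.

\subsection{Main results}
\begin{enumerate}
\item \textbf{Fixed-scale law.} Theorem~\ref{thm:main} shows that $u_n\to-\log\rho$ in $\Lloc(\Omega)$, so that $\mu_n$ converges vaguely on $\Omega$ to a measure $\mu_\Sigma$ depending only on $\Sigma$. If $\Sigma$ has zero length, then
\[
\mu_\Sigma=\frac{\diam\N(z)}{2\pi\rho(z)^2}\dd\ell\big|_{\Vor(\Sigma)} .
\]
\item \textbf{Atoms.} The same theorem gives a dichotomy at every isolated site. Either some $f^{(j+1)}/f^{(j)}$ has a pole there, of order $m+1$ say, and the site receives an atom of mass $m$; or all but at most two derivatives have infinitely many zeros near the site. Theorem~\ref{th:HS} is a special case of these two statements, together with its elementary degree count.
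\item \textbf{Branch points.} Theorem~\ref{thm:branch} proves the law for multivalued functions with discrete singularities of finite order. It applies to every non-entire solution of a linear differential equation with meromorphic coefficients.
\item \textbf{Escaping zeros.} If $\Sigma$ is compact and $f'/f\sim z^{h-1}$ at infinity, with $h\ge1$, then on the scale $n^{1/h}$ the zeros converge to an explicit measure of mass $h$ that depends only on $h$ (Theorem~\ref{thm:outer}). This locates all the mass missing from Theorem~\ref{th:HS}.
\item \textbf{Sharpness.} Theorem~\ref{thm:sharp} gives a Cantor set $K$ on a rectifiable curve such that $\mu_n$ has no limit for a generic function holomorphic off $K$. Thus ``dimension less than one'' cannot be weakened to ``dimension at most one'', even for totally disconnected sets.
\end{enumerate}
We do not extend the rates of convergence or the microscopic and sublinear laws of \cite{HS}, which depend on the type of the singularity.

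\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the potential theory and computes $\mu_\Sigma$. In Section~\ref{sec:gaps} we show that the law can fail only if Taylor series of $f$ have long blocks of small coefficients, and then we exclude such blocks. Section~\ref{sec:global} deduces the fixed-scale law, Section~\ref{sec:outer} treats the escaping zeros, and Section~\ref{sec:sharp} constructs the counterexample. Sections~\ref{sec:cons} and~\ref{sec:open} contain consequences and open problems.

\section{Notation and preliminaries}\label{sec:prelim}

We write $D(a,r)$ for an open disk, $\D=D(0,1)$, $\|\cdot\|_L$ for the supremum norm on $L$, and $\ell$ for one-dimensional Hausdorff measure. Vague convergence on an open set is tested on continuous functions with compact support in that set. Our reference for potential theory is \cite{Ra}.

\subsection{Limits of subharmonic functions}

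\begin{lem}[{compactness, \cite[Theorem~4.1.9]{Ho}}]\label{lem:compact}
Let $v_n$ be subharmonic and locally uniformly bounded above on a domain. Every subsequence has a further subsequence that tends either to $v\equiv-\infty$ locally uniformly, or to a subharmonic function $v$ in $\Lloc$. Along it, $\limsup v_n=v$ almost everywhere, and $\limsup\max_Lv_n\le\max_Lv$ for every compact $L$.
\end{lem}

We call any such $v$ a \emph{limit function} of the sequence. An inequality that holds almost everywhere between subharmonic functions holds everywhere, and $\Lloc$ convergence of subharmonic functions implies vague convergence of their Laplacians. Lemma~\ref{lem:compact} was applied to successive derivatives in \cite{BE,HS}.

\subsection{Negligible sets}\label{sec:negligible}
Let $G\subsetneq\C$ be simply connected and let $E\subset\partial G$ be a Borel set. Makarov \cite{Ma} proved that $E$ has harmonic measure zero if its Hausdorff dimension is less than one. Bishop and Jones \cite{BJ} proved the same if $E$ lies on a rectifiable curve and $\ell(E)=0$. Sets of zero length are totally disconnected, so closed sets of either kind are negligible.

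We use two standard properties of a closed totally disconnected set $\Sigma\subset\C$; see \cite[Chs.~II and~IV]{HW}. First, $G\setminus\Sigma$ is connected for every domain $G$. Second, every point of $\Sigma$ has arbitrarily small open neighborhoods whose boundaries miss $\Sigma$. By the first property and the identity theorem, the Taylor series of $f$ at $z\in\Omega$ has radius of convergence exactly $\rho(z)$.

\subsection{Voronoi measures}
The function $-\log\rho=\sup_{a\in\Sigma}(-\log|z-a|)$ is continuous and subharmonic on $\Omega$. Define
\[
\mu_\Sigma:=-\frac1{2\pi}\Delta\log\rho\qquad\text{on }\Omega.
\]

\begin{prop}[explicit form of $\mu_\Sigma$]\label{prop:measure}
If $\Sigma$ is closed and nonempty and $\ell(\Sigma)=0$, then
\begin{equation}\label{eq:measure}
\mu_\Sigma=\frac{\diam\N(z)}{2\pi\rho(z)^2}\dd\ell\big|_{\Vor(\Sigma)} .
\end{equation}
\end{prop}

\begin{proof}
Identify $\C$ with $\R^2$. The function
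\[
\varphi(z):=\tfrac12\bigl(|z|^2-\rho(z)^2\bigr)=\max_{a\in\Sigma}\bigl(a\cdot z-\tfrac12|a|^2\bigr)
\]
is convex, and its subdifferential at $z$ contains $\N(z)$. Hence $p:=\nabla\varphi$ has locally bounded variation, and $\N(z)=\{p(z)\}$ wherever $\varphi$ is differentiable. Since $\rho\nabla\rho=z-p$, the product rule gives
\begin{equation}\label{eq:div}
-\Delta\log\rho=\dv\frac{p-z}{\rho^2}=\frac{\dv p-2}{\rho^2}+\frac{2|z-p|^2}{\rho^4}=\frac{\dv p}{\rho^2}.
\end{equation}
The absolutely continuous and Cantor parts of the derivative of a map of bounded variation vanish on the set where its approximate limit lies in a given set of zero length \cite[Proposition~3.92]{AFP}. As $p$ takes values in the closed set $\Sigma$, only the jump part remains:
\[
Dp=(p^+-p^-)\otimes\mathbf n\;\dd\ell\big|_{J_p},
\]
where $J_p$ is the jump set, $\mathbf n$ is its normal, and $p^\pm$ are the one-sided limits.

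If $\N(z)$ is a single point, then $p(y)$ tends to it as $y\to z$, so $z\notin J_p$. If $\#\N(z)\ge3$, the subdifferential at $z$ has nonempty interior. These interiors are disjoint for distinct $z$, so there are only countably many such points. Suppose $\N(z)=\{a,b\}$. For $y$ near $z$, the point $p(y)$ is near $a$ or $b$. Convexity gives $(p(y)-a)\cdot(y-z)\ge0$ and $(p(y)-b)\cdot(y-z)\ge0$. Thus $p$ has nontangential limit $a$ from the half-plane $(y-z)\cdot(a-b)>0$, and $b$ from the opposite one. So $z\in J_p$ and $(p^+-p^-)\cdot\mathbf n=|a-b|$. Substitution in \eqref{eq:div} proves \eqref{eq:measure}.
\end{proof}

\section{Gaps in the Taylor coefficients}\label{sec:gaps}

\subsection{A criterion for the Voronoi law}
In this subsection $f$ is holomorphic on an arbitrary domain $\Omega$ and is not the restriction of an entire function. The radius of convergence $\rho_f(z)$ of its Taylor series at $z$ is then finite and continuous. We keep the notation \eqref{eq:objects}.

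\begin{defn}
We say that $f$ \emph{has gaps} at $z_0\in\Omega$ if there is $\eps>0$ such that, for infinitely many $n$,
\begin{equation}\label{eq:gap}
|c_k(z_0)|\,\rho_f(z_0)^k\le e^{-\eps n}\qquad\bigl(n\le k\le(1+\eps)n\bigr).
\end{equation}
\end{defn}

These are the Hadamard--Ostrowski gaps from the theory of overconvergence. The next lemma shows that one derivative which is small on a disk produces a whole block of small coefficients.

\begin{lem}[propagation of smallness]\label{lem:prop}
Let $F_n$ be holomorphic on a fixed disk about $z_0$, with Taylor coefficients $c_{n,k}$ at $z_0$. Suppose that $\frac1n\log|F_n^{(n)}/n!|$ is locally uniformly bounded above and has a limit function $u$ with $u(z_0)<b$, where $b\in\R$. Then for each $r>0$ there is $\eps>0$ such that, for infinitely many $n$,
\[
|c_{n,k}|\,r^{k-n}\le e^{(b-\eps)n}\qquad\bigl(n\le k\le(1+\eps)n\bigr).
\]
\end{lem}

\begin{proof}
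By upper semicontinuity and Lemma~\ref{lem:compact}, there are $\eta>0$ and $0<\delta<r$ such that $|F_n^{(n)}/n!|\le e^{(b-\eta)n}$ on $\overline{D(z_0,\delta)}$ for infinitely many $n$. Cauchy's estimate for this function gives $\binom kn|c_{n,k}|\le\delta^{n-k}e^{(b-\eta)n}$ for $k\ge n$. It suffices to take $\eps=\eta/(1+\log(r/\delta))$.
\end{proof}

\begin{prop}[gap criterion]\label{prop:criterion}
If the points at which $f$ has no gaps are dense in $\Omega$, then $u_n\to-\log\rho_f$ in $\Lloc(\Omega)$.
\end{prop}

\begin{proof}
The $u_n$ are locally uniformly bounded above by Cauchy's estimates. Let $u$ be a limit function. The Cauchy--Hadamard formula gives $u\le-\log\rho_f$ almost everywhere. If $u(z_0)<-\log\rho_f(z_0)$, then Lemma~\ref{lem:prop}, with $F_n=f$, $r=\rho_f(z_0)$ and $b=-\log r$, shows that $f$ has gaps at $z_0$. Hence $u\ge-\log\rho_f$ on a dense set, and therefore everywhere by upper semicontinuity. So every limit function equals $-\log\rho_f$ almost everywhere.
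\end{proof}

\subsection{Absence of gaps for negligible singular sets}
The link between gaps and overconvergence is due to Ostrowski, and its study through subharmonic functions goes back to Bourion \cite{Bo}. For polar $\Sigma$, the next result needs only their method and Liouville's theorem. To reach all negligible sets, we compare the limiting zero distribution of the partial sums with harmonic measure on the domain of overconvergence.

\begin{theorem}[no gaps]\label{thm:nogap}
If the singular set $\Sigma$ of $f$ is nonempty and negligible, then $f$ has no gaps at any point of $\Omega=\C\setminus\Sigma$.
\end{theorem}

\begin{proof}
Suppose otherwise. After an affine change of variable, \eqref{eq:gap} holds with $z_0=0$ and $\rho(0)=1$ along a sequence of indices $n$. Put $s_n(z):=\sum_{k<n}c_k(0)z^k$. We have $|c_k(0)|\le C_\eta e^{\eta k}$ for every $\eta>0$. By Lemma~\ref{lem:compact} we may therefore pass to a subsequence along which
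\[
\frac1n\log^+|s_n|\to\psi\ \text{ on }\C,\qquad \frac1n\log|f-s_n|\to v\ \text{ on }\Omega,
\]
where $v\equiv-\infty$ is allowed. The difference $\log^+|f-s_n|-\log^+|s_n|$ is locally bounded on $\Omega$, uniformly in $n$. Hence
\begin{equation}\label{eq:vpsi}
0\le\psi\le\log^+|z|\ \text{ on }\C,\qquad \psi=\max(v,0)\ \text{ on }\Omega,\qquad v\le\log|z|\ \text{ on }\Omega.
\end{equation}
In $\D$ the last inequality comes from the tail of the series, and elsewhere it follows from the first two. Splitting the tail at $(1+\eps)n$ and using \eqref{eq:gap} gives more:
\begin{equation}\label{eq:deficit}
v(z)\le\max\{\log|z|-\eps,\ (1+\eps)\log|z|\}=\log|z|-\eps\qquad(0<|z|<1/e).
\end{equation}

\emph{Step 1: the domain of overconvergence.}
Let $G$ be the component of the interior of $\{\psi=0\}$ that contains $\D$. By the maximum principle, $\psi$ vanishes inside every Jordan curve in $G$, so $G$ is simply connected. On the connected set $G\setminus\Sigma$ we have $v\le0$, and $v<0$ on $\D$. Thus $v<0$ on all of $G\setminus\Sigma$, and $s_n\to f$ locally uniformly there by Lemma~\ref{lem:compact}.

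If $a\in G\cap\Sigma$, choose an open neighborhood $O\Subset G$ of $a$ with $\partial O\cap\Sigma=\varnothing$. The polynomials $s_n$ converge uniformly on $\partial O$, hence on $O$, and their limit extends $f$ holomorphically to $a$. This is impossible, so $G\cap\Sigma=\varnothing$. In particular $G\ne\C$.

\emph{Step 2: gluing in the Green function.}
Let $g$ be the Green function of $G$ with pole at $0$, extended by zero outside $G$. It is continuous and subharmonic on $\C\setminus\{0\}$, and
\[
\frac1{2\pi}\Delta g=\omega-\delta_0,
\]
where $\omega$ is the harmonic measure of $G$ at $0$. Since $v\le0$ on $G$ and $v\le\log|z|$, the Schwarz lemma for subharmonic functions gives $v\le-g$ on $G$. Put $\widetilde v:=\psi-g$. Then $\widetilde v\ge v$ on $\Omega$.

We claim that the upper semicontinuous function $\widetilde v$ is subharmonic on $\Omega$. It equals $-g$ on $G$ and $\psi$ off $\overline G$, so we need only consider a point $\zeta\in\partial G\cap\Omega$. Here $v(\zeta)\ge0$, since otherwise $\psi$ would vanish near $\zeta$ and $\zeta$ would lie in $G$. Thus $\widetilde v(\zeta)=\psi(\zeta)=v(\zeta)$. The sub-mean inequality for $v$ at $\zeta$ now implies the one for $\widetilde v$.

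\emph{Step 3: comparison of measures.}
Let $\sigma:=(2\pi)^{-1}\Delta\psi\ge0$. Step~2 shows that $\sigma\ge\omega$ on $\Omega\setminus\{0\}$. Since $\Sigma$ is negligible, $\omega(\Sigma\cup\{0\})=0$. Therefore $\sigma\ge\omega$ on the whole plane, and
\[
\Delta(\widetilde v-\log|z|)=2\pi(\sigma-\omega)\ge0\qquad\text{on }\C.
\]
By \eqref{eq:vpsi}, $\widetilde v-\log|z|\le0$ for $|z|\ge1$. Liouville's theorem for subharmonic functions gives a constant $c$ with $\psi=g+\log|z|+c$ almost everywhere, hence everywhere on $\C\setminus\{0\}$. So $G=\{\widetilde v<0\}$ is the disk $D(0,e^{-c})$. Since $\D\subset G\subset\Omega$ and $\rho(0)=1$, we get $c=0$ and $\psi=\log^+|z|$.

By \eqref{eq:vpsi}, $v=\log|z|$ on $\Omega\setminus\overline\D$. The nonpositive subharmonic function $v-\log|z|$ thus attains the value $0$ on the domain $\Omega\setminus\{0\}$, and so it vanishes identically. This contradicts \eqref{eq:deficit}.
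\end{proof}

\subsection{Absence of gaps at branch points}

\begin{defn}\label{def:order}
Let $\Sigma\subset\C$ be closed and discrete. A function $f$ holomorphic on a domain $\Omega\subset\C\setminus\Sigma$ has \emph{finite order along $\Sigma$} if it continues analytically along every path in $\C\setminus\Sigma$ and the following holds. For each $a\in\Sigma$, each branch near $a$, and each bounded range of $\arg(z-a)$, there are $C,m>0$ such that $\log|f(z)|\le C|z-a|^{-m}$ as $z\to a$ in that range.
\end{defn}

For such functions we interpolate the coefficients by a function of exponential type. This device is classical; see \cite[\S4.2]{Be} for the relation between gaps and irregular growth of the interpolant.

\begin{prop}[no gaps at a branch point]\label{prop:branch}
Let $f$ have finite order along $\Sigma$, and let $\rho_f(z_0)<\infty$. If the circle of convergence at $z_0$ contains only one point of $\Sigma$, then $f$ has no gaps at $z_0$.
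\end{prop}

\begin{proof}
Normalize so that $z_0=0$ and the point in question is $1$. For small $\delta>0$, push the contour in Cauchy's formula out to $|z|=e^\delta$, with a keyhole around $[1,e^\delta]$. Writing $z=e^y$ on the keyhole, we obtain
\[
c_k(0)=A(k)+O(e^{-\delta k}),\qquad A(s):=\frac1{2\pi i}\int_{\gamma_r}f(e^y)e^{-sy}\dd y .
\]
Here $\gamma_r$ consists of the circle $|y|=r$ and the two sides of $[r,\delta]$. The entire function $A$ does not depend on $r\in(0,\delta]$. For $\Re s\ge0$ we have $|A(s)|\le C\exp(Cr^{-m}+r|s|)$. The choice $r=\delta|s+1|^{-1/(m+1)}$ gives $\log|A(s)|\le C'|s+1|^\alpha$, where $\alpha=m/(m+1)<1$. Hence, for large $C''$,
\[
B(s):=A(s)\exp\bigl(-C''(s+1)^\alpha\bigr)
\]
satisfies $|B|\le1$ on $\Re s\ge0$. Also $\limsup_k|B(k)|^{1/k}=1$, because $\rho_f(0)=1$.

The Ahlfors--Heins theorem \cite{AH} states that a holomorphic $B\not\equiv0$ with $|B|\le1$ on the right half-plane satisfies $R^{-1}\log|B(Re^{i\theta})|\to\tau\cos\theta$ for almost every $\theta$, where $\tau=\sup_s\log|B(s)|/\Re s$. In our case $\tau=0$, so
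\begin{equation}\label{eq:AH}
\log|B(Re^{i\theta})|=o(R)\quad(R\to\infty)\qquad\text{for almost every }\theta\in(-\tfrac\pi2,\tfrac\pi2).
\end{equation}

Suppose that \eqref{eq:gap} holds; we may assume $\eps<\min(\delta,1)$. Put $\eta=\eps/5$ and $J=\lfloor\eta n\rfloor$. For infinitely many $n$ we have $|B(k)|\le2e^{-\eps n}$ at $k=n,\dots,n+J$. Let $L$ be the Lagrange interpolant of $B$ at these nodes. For $|s-n|\le\eta n$,
\[
|L(s)|\le2e^{-\eps n}\sum_{j=0}^J\frac{(2\eta n)^J}{j!\,(J-j)!}=2e^{-\eps n}\frac{(4\eta n)^J}{J!}\le2e^{-\eta n}.
\]
For the same $s$, Hermite's remainder formula on the circle of radius $5\eta n$ about $n$ gives $|B(s)-L(s)|\le\frac54\,2^{-J-1}$. Thus $|B(ne^{i\theta})|\le4\cdot2^{-\eta n}$ for all $|\theta|\le\eta$ and infinitely many $n$. This contradicts \eqref{eq:AH}.
\end{proof}

\section{Fixed-scale Voronoi law}\label{sec:global}

Call an isolated site $a$ \emph{tame of order $m\ge0$} if, for some $j\ge0$, the function $f^{(j+1)}/f^{(j)}$ has a pole of order $m+1$ at $a$. This quotient cannot be holomorphic at $a$, since $f^{(j)}$, and hence $f$, would then extend to $a$.

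\begin{theorem}[fixed-scale law for negligible singular sets]\label{thm:main}
Let $\Sigma$ be a nonempty negligible set, for instance a closed set of Hausdorff dimension less than one. Let $f$ be holomorphic on $\Omega=\C\setminus\Sigma$ and singular at every point of $\Sigma$.
\begin{enumerate}
\item \textbf{(Potentials.)} $\frac1n\log|f^{(n)}/n!|\to-\log\rho$ in $\Lloc(\Omega)$.
\item \textbf{(Zeros.)} $\mu_n\to\mu_\Sigma$ vaguely on $\Omega$. If $\ell(\Sigma)=0$, the limit is given by \eqref{eq:measure}.
\item \textbf{(Tame sites.)} Let $\Sigma_0$ be the set of tame sites. Each $a\in\Sigma_0$ has a unique order $m_a$, and
\[
\mu_n\longrightarrow\mu_\Sigma+\sum_{a\in\Sigma_0}m_a\delta_a\qquad\text{vaguely on }\Omega\cup\Sigma_0 .
\]
\item \textbf{(Other isolated sites.)} If an isolated site $a$ is not tame, then the zeros of $f^{(n)}$ accumulate at $a$ for all but at most two values of $n$.
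\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:nogap} and Proposition~\ref{prop:criterion}, since $\rho_f=\rho$. Taking Laplacians and using Proposition~\ref{prop:measure} gives (2).

For (3), let $g=f^{(j)}$ be such that $g'/g$ has a pole of order $m+1$ at $a$. Then $R_k:=g^{(k)}/g$ has a pole of order exactly $k(m+1)$. For $m\ge1$ this follows by induction from $R_{k+1}=R_k'+R_1R_k$. For $m=0$ it holds because $g$ itself has a pole. Choose a disk $D$ about $a$ on which $\rho=|z-a|$ and $g$ has no zeros. For $n\ge j$ the function
\[
\Phi_n:=(z-a)^{(n-j)(m+1)}\frac{f^{(n)}}{n!\,g}
\]
is holomorphic on $D$, is nonzero at $a$, and has the same zeros as $f^{(n)}$. By (1), $\frac1n\log|\Phi_n|\to m\log|z-a|$ in $\Lloc(D\setminus\{a\})$. These functions are locally uniformly bounded above on $D\setminus\{a\}$, hence on $D$ by the maximum principle. By Lemma~\ref{lem:compact} the convergence holds in $\Lloc(D)$. Thus $\mu_n\to m\delta_a$ on $D$, which also shows that $m$ does not depend on $j$.

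For (4) we use a theorem of Schwick \cite{Sc}; see also \cite{BL}. It states that if $k\ge2$ and $\mathcal G$ is a family of holomorphic functions on a domain such that $g$ and $g^{(k)}$ have no zeros for each $g\in\mathcal G$, then $\{g'/g:g\in\mathcal G\}$ is normal. Suppose that three derivatives of $f$ are zero-free on a punctured disk about $a$. Two of them are $g$ and $g^{(k)}$ with $k\ge2$. Put $\Lambda:=(z-a)g'/g$. By Schwick's theorem applied to $g(a+r\zeta)$, the functions $\Lambda(a+r\zeta)$ with $r>0$ small form a normal family on $\frac12<|\zeta|<2$.

Since $a$ is not tame, $\Lambda$ has an essential singularity at $a$, so it is bounded on some sequence $z_i\to a$. By normality it is uniformly bounded on infinitely many of the circles $|z-a|=|z_i-a|$. The maximum principle then makes $\Lambda$ bounded near $a$, a contradiction.
\end{proof}

\begin{remark}
For $f=\exp(\tan z)$, the limit on $\C$ consists of a unit atom at each pole of $\tan z$ and the density $2\dd y/(\pi^2+4y^2)$ on each line $z=k\pi+iy$, $k\in\mathbb Z$.
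\end{remark}

\begin{theorem}[fixed-scale law with branch points]\label{thm:branch}
Let $f$ be holomorphic on a domain $\Omega$, of finite order along a closed discrete set $\Sigma$, and not the restriction of an entire function. Then $u_n\to-\log\rho_f$ in $\Lloc(\Omega)$, and $\mu_n$ converges vaguely on $\Omega$. Near $z_0\in\Omega$ the limit is the measure $\mu_Y$ given by \eqref{eq:measure}, where $Y\subset\Sigma$ is the finite set of singular points on the circle of convergence at $z_0$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:branch} applies at every point off the countably many bisectors of pairs of points of $\Sigma$. Proposition~\ref{prop:criterion} therefore gives the convergence. The Taylor series at $z_0$ continues to a slightly larger disk, slit radially outward from the points of $Y$. For $z$ near $z_0$, this slit disk contains $D(z,\dist(z,Y))$. As the points of $Y$ are singular, $\rho_f=\dist(\cdot,Y)$ near $z_0$.
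\end{proof}

\section{Outer law for the escaping zeros}\label{sec:outer}

In this section $\Sigma$ is compact, $h\ge1$ is an integer, and
\begin{equation}\label{eq:infty}
f'(z)/f(z)=z^{h-1}(1+o(1))\qquad(z\to\infty).
\end{equation}
Any other nonzero leading coefficient can be removed by a substitution $z\mapsto\lambda z$. Integration gives $\log|f(z)|=\Re z^h/h+o(|z|^h)$. Hence
\begin{equation}\label{eq:scaled}
\frac1n\log|f(n^{1/h}w)|\longrightarrow\frac{\Re w^h}{h}\qquad\text{locally uniformly on }\C\setminus\{0\}.
\end{equation}

\subsection{The dominant saddle}
The lines forming the set $\{\zeta:\zeta^h\in\R\}$ are called \emph{mirrors}. They cut the plane into $2h$ open sectors, called \emph{chambers}. Put
\[
M(\zeta,r):=\max_{|w-\zeta|=r}\frac{\Re w^h}{h}.
\]

\begin{lem}[location of the maximum]\label{lem:saddle}
Let $\zeta$ lie in a chamber. Then $t(r):=r\,\partial_rM(\zeta,r)$ is an increasing homeomorphism of $(0,\infty)$. The equation
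\begin{equation}\label{eq:saddle}
w^{h-1}(w-\zeta)=1
\end{equation}
has exactly one root $w(\zeta)$ in the same chamber, and this root is holomorphic in $\zeta$. With $r(\zeta):=|w(\zeta)-\zeta|$, one has $t(r(\zeta))=1$ and $M(\zeta,r(\zeta))=\Re w(\zeta)^h/h$.
\end{lem}

\begin{proof}
Reflection in a mirror preserves $\Re w^h$, so we may assume $0<\alpha:=\arg\zeta<\pi/h$. Let $w$ be a maximum point on $|w-\zeta|=r$. It lies in the closed chamber of $\zeta$. Indeed, otherwise a mirror would strictly separate $w$ from $\zeta$, and the reflected point would be an interior maximum point. At $w$ the tangential derivative vanishes and the normal derivative is positive by Hopf's lemma. Thus $w^{h-1}(w-\zeta)>0$.

We find all points $w=|w|e^{i\theta}$, $0\le\theta\le\pi/h$, with this property. With $r=|w-\zeta|>0$ it reads $\zeta e^{-i\theta}=|w|-re^{-ih\theta}$. Put $\beta=\alpha-\theta$. The imaginary part is $|\zeta|\sin\beta=r\sin h\theta$, which forces $0<\theta<\alpha$. Each such $\theta$ gives exactly one point, with
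\[
r=|\zeta|\frac{\sin\beta}{\sin h\theta},\qquad |w|=|\zeta|\frac{\sin(h\theta+\beta)}{\sin h\theta}.
\]
Since $h\theta<\pi-h\beta$ and $y\cot y$ decreases on $(0,\pi)$,
\[
-\frac{\mathrm d\log r}{\mathrm d\theta}=\cot\beta+h\cot h\theta>\cot\beta-h\cot h\beta\ge0 .
\]
So each circle $|w-\zeta|=r$ carries exactly one such point. It is the maximum point, and it is real-analytic in $r$. Differentiating $\Re w^h/h$ along this curve gives
\[
t(r)=w^{h-1}(w-\zeta)=r|w|^{h-1}.
\]
This function is nondecreasing by the three circles theorem, is real-analytic, and has limits $0$ and $\infty$. Hence it is strictly increasing, and $w(\zeta)$ is the point with $t=1$. Finally, \eqref{eq:saddle} says $\zeta=w-w^{1-h}$, and the derivative $1+(h-1)w^{-h}$ does not vanish in a chamber. This gives holomorphy.
\end{proof}

On the chambers define the harmonic function
\[
V(\zeta):=M(\zeta,r(\zeta))-\log r(\zeta)=\frac{\Re w(\zeta)^h}{h}+(h-1)\log|w(\zeta)| .
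\]

\begin{lem}[sharpness of Cauchy's estimate]\label{lem:cauchy}
Let $\zeta_0$ lie in a chamber. Suppose that, for all $(\zeta,r)$ in a neighborhood of $(\zeta_0,r(\zeta_0))$ and all large $n$, the function $F_n$ is holomorphic near $\overline{D(\zeta,r)}$, and that
\[
\frac1n\log\max_{|w-\zeta|=r}|F_n(w)|\longrightarrow M(\zeta,r)
\]
uniformly on that neighborhood. Then $\frac1n\log|F_n^{(n)}/n!|\to V$ in $L^1$ near $\zeta_0$.
\end{lem}

\begin{proof}
By Cauchy's estimate with radius $r(\zeta)$, the sequence is at most $V+o(1)$ near $\zeta_0$. Suppose that a limit function is less than $V$ at a point $\zeta$ near $\zeta_0$. Write $r=r(\zeta)$ and $M(\cdot)=M(\zeta,\cdot)$, and let $c_{n,k}$ be the Taylor coefficients of $F_n$ at $\zeta$. Lemma~\ref{lem:prop} gives $\eps>0$ such that, for infinitely many $n$,
\begin{equation}\label{eq:block}
|c_{n,k}|r^k\le e^{(M(r)-\eps)n}\qquad\bigl(n\le k\le(1+\eps)n\bigr).
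\end{equation}
Choose $r<r_1<r_2$ close to $r$, with $t(r_2)<1+\eps$ and $(r_1/r)^{1+\eps}<e^\eps$. Split $\sum_k|c_{n,k}|r_1^k$ at $n$ and $(1+\eps)n$. Use Cauchy's estimate with radius $r$ on the first part, \eqref{eq:block} on the second, and Cauchy's estimate with radius $r_2$ on the third. The three parts have exponential rates at most
\[
M(r)+\log\frac{r_1}{r},\qquad M(r),\qquad M(r_2)-(1+\eps)\log\frac{r_2}{r_1}.
\]
Each is less than $M(r_1)$, because $1<t<1+\eps$ on $(r,r_2)$. This contradicts the hypothesis at $(\zeta,r_1)$.
\end{proof}

\subsection{The limit measure}
On the chambers put $x(\zeta):=w(\zeta)^h-1=\zeta/(w(\zeta)-\zeta)$. Then
\begin{equation}\label{eq:x}
|x|=\frac{|\zeta|}{r(\zeta)},\qquad V+\log|\zeta|=\log\bigl|xe^{(1+x)/h}\bigr| .
\end{equation}
Define
\[
U(\zeta):=
\begin{cases}
-\log|\zeta|,&\text{if }|x|<1\text{ and }|xe^{(1+x)/h}|<1,\\
V(\zeta),&\text{otherwise}.
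\end{cases}
\]

\begin{theorem}[outer law]\label{thm:outer}
Let $\Sigma$ be compact, nonempty and negligible, and assume \eqref{eq:infty}. Then
\[
\frac1n\sum_{f^{(n)}(z)=0}\delta_{z/n^{1/h}}\longrightarrow\nu_h:=\frac1{2\pi}\Delta U\qquad\text{vaguely on }\C\setminus\{0\}.
\]
The measure $\nu_h$ has compact support in $\C\setminus\{0\}$ and total mass $h$. In the chambers it is the measure $(2\pi)^{-1}|x^{-1}+h^{-1}|\,|\mathrm dx|$ on the curve $|xe^{(1+x)/h}|=1$, $|x|<1$. Any remaining mass lies on the mirrors.
\end{theorem}

\begin{proof}
For a function $F$ holomorphic near infinity, write $F_n(\zeta)=F(n^{1/h}\zeta)$ and
\[
U_n[F]:=\frac1n\log|F_n^{(n)}/n!|.
\]
By \eqref{eq:scaled} and Cauchy's estimates, $U_n[f]$ is locally uniformly bounded above on $\C\setminus\{0\}$ for large $n$. We show that $U_n[f]\to U$ in measure near every chamber point $\zeta_0$ with $|x(\zeta_0)|\ne1$. Since $x$ is nonconstant in each chamber, almost every point is of this kind. Lemma~\ref{lem:compact} then gives convergence in $\Lloc(\C\setminus\{0\})$, and hence the convergence of the zeros.

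If $|x(\zeta_0)|>1$, then $r(\zeta_0)<|\zeta_0|$. The disks in Lemma~\ref{lem:cauchy} stay away from $0$, so \eqref{eq:scaled} and that lemma give $U_n[f]\to V=U$ near $\zeta_0$.

Let $|x(\zeta_0)|<1$. Split the Laurent series at infinity as $f=f_\infty+f_0$, where $f_\infty$ is entire and
\[
f_0(z)=\sum_{k\ge k_0}b_kz^{-k-1},\qquad k_0\ge0,\quad b_{k_0}\ne0,\quad |b_k|\le CR^k.
\]
Here $f_0\not\equiv0$ because $\Omega$ is connected and $\Sigma\ne\varnothing$. The circles in Lemma~\ref{lem:cauchy} now surround $0$, so $M(\zeta,r)>0$. Since $f_0(n^{1/h}w)\to0$ uniformly on them, \eqref{eq:scaled} shows that the lemma applies to $f_\infty(n^{1/h}\,\cdot)$. Thus $U_n[f_\infty]\to V$ near $\zeta_0$.

Termwise differentiation gives $U_n[f_0](\zeta)=\frac1n\log|\zeta^{-n-k_0-1}P_n(1/\zeta)|$, where
\[
P_n(\xi):=\sum_{k\ge k_0}b_k\binom{n+k}{k}n^{-(k+1)/h}\xi^{k-k_0}.
\]
For fixed $T\ge1$ and $|\xi|\le T$ we have $|P_n(\xi)|\le C(1-RTn^{-1/h})^{-n-1}=e^{o(n)}$. Moreover $\log|P_n(0)|=O(\log n)$. Every limit function of $\frac1n\log|P_n|$ is therefore nonpositive and vanishes at $0$, so it vanishes identically. Hence $U_n[f_0]\to-\log|\zeta|$ in $\Lloc(\C\setminus\{0\})$. By \eqref{eq:x}, the limits $V$ and $-\log|\zeta|$ differ almost everywhere. It follows that $U_n[f]\to\max(V,-\log|\zeta|)=U$ in measure near $\zeta_0$.

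It remains to describe $\nu_h$. As $\zeta\to0$ the roots of \eqref{eq:saddle} stay bounded, so $x=\zeta w^{h-1}\to0$ and $U=-\log|\zeta|$ near $0$. Near infinity, the map $w\mapsto w-w^{1-h}$ is univalent and preserves each mirror. Its inverse $\zeta+O(\zeta^{1-h})$ therefore preserves chambers and equals $w(\zeta)$. So for large $|\zeta|$ the function $U=V$ is harmonic, also across the mirrors, and
\[
U=\frac{\Re\zeta^h}{h}+(h-1)\log|\zeta|+O(1).
\]
As functions of $\log|\zeta|$, the circular means of $U$ have slope $-1$ near $0$ and slope $h-1$ near infinity. Hence $\nu_h$ has compact support and mass $h$.

At a chamber point with $|x|=1$ we have $x\ne-1$, so $|xe^{(1+x)/h}|>1$ and $U=V$ nearby. Where $|x|<1$ we have $U=-\log|\zeta|+\log^+|xe^{(1+x)/h}|$. The jump of the normal derivative gives the stated density.
\end{proof}

\begin{remark}
For $h=1$ one has $x=\zeta$, and the support is the reflected Szeg\H o curve $|\zeta e^{1+\zeta}|=1$, $|\zeta|\le1$. The case $f=e^z/z$ is Szeg\H o's theorem \cite{Sz} on the partial sums of the exponential series.
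\end{remark}

\section{Failure of the law in dimension one}\label{sec:sharp}

For a compact set $K\subset\C$, let $X(K)$ be the Fr\'echet space of functions holomorphic on $\widehat\C\setminus K$ and vanishing at infinity. We first use conformal welding to build a set on which Step~3 in the proof of Theorem~\ref{thm:nogap} breaks down.

\begin{lem}[a welded Cantor set]\label{lem:weld}
There are $\eps>0$, a rectifiable Jordan curve $\Gamma$ surrounding $0$, a Cantor set $K\subset\Gamma$, and a continuous function $v$ on $\C\setminus\{0\}$ with the following properties. The function $v$ is harmonic off $K$, zero on $\Gamma$, and positive outside $\Gamma$. Moreover,
\[
v=(1+\eps)\log|z|+O(1)\quad(z\to0),\qquad v=\log|z|+O(1)\quad(z\to\infty).
\]
\end{lem}

\begin{proof}
Take a Cantor set $K_0\subset\partial\D$ of length $\pi$. Let $\chi$ be the bi-Lipschitz homeomorphism of $\partial\D$ that fixes $1$ and has angular derivative $1-\eps$ almost everywhere on $K_0$ and $1+\eps$ off $K_0$. We apply the welding theorem for quasisymmetric maps \cite[Ch.~II, \S7]{LV}. It gives a quasicircle $\Gamma$, and conformal maps $\phi_-$ and $\phi_+$ of its interior and exterior onto $\D$ and $\widehat\C\setminus\overline\D$, such that $\phi_+=\chi\circ\phi_-$ on $\Gamma$. After a M\"obius transformation, $\phi_-(0)=0$ and $\phi_+(\infty)=\infty$.

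David \cite{Da} proved that an absolutely continuous increasing homeomorphism of $\R$ is the welding of a chord-arc curve if the logarithm of its derivative has small enough BMO norm; see also \cite{Se}. Conjugating $\chi$ by a Cayley map that sends $1$ to $\infty$ gives a homeomorphism of $\R$ with derivative $|\chi'(z)|\,|z-1|^2/|\chi(z)-1|^2=1+O(\eps)$. So $\Gamma$ is rectifiable if $\eps$ is small.

Put $K:=\phi_-^{-1}(K_0)$. Set $v:=(1+\eps)\log|\phi_-|$ inside $\Gamma$ and $v:=\log|\phi_+|$ elsewhere. Only harmonicity across $\Gamma\setminus K$ needs proof. Near a point of this set there is a real constant $c$ such that $(1+\eps)\log\phi_-+ic$ and $\log\phi_+$ agree on $\Gamma$. They map the two sides of $\Gamma$ into opposite half-planes, so together they form a homeomorphism that is conformal off $\Gamma$. Arcs of quasicircles are removable for such homeomorphisms \cite{LV}. Hence the map is holomorphic, and its real part $v$ is harmonic.
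\end{proof}

\begin{theorem}[divergence for a Cantor set of finite length]\label{thm:sharp}
Let $K$ be as in Lemma~\ref{lem:weld}. For all $f$ in a residual subset of $X(K)$, the measures $\mu_n$ have no vague limit on $\C\setminus K$.
\end{theorem}

\begin{proof}
Put $n':=n+\lfloor\eps n\rfloor$, and let $\mathcal Q_n$ be the span of the functions $t^{-k-1}$, $n\le k<n'$. For $0<\delta<\frac12\dist(0,K)$ set
\[
O:=\{z:\dist(z,K)<\delta\},\qquad L:=\{z:\dist(z,K)\ge2\delta\}\cup\{\infty\}.
\]
The norms $\|\cdot\|_L$ define the topology of $X=X(K)$. Let $\mathcal R\subset X$ be the span of the functions $(x-z)^{-1}$, $x\in K$. Every function holomorphic near $L$ and vanishing at infinity is a uniform limit on $L$ of elements of $\mathcal R$. Indeed, Runge's theorem provides approximants with poles in $K$, and multiple poles can be split because $K$ is perfect. In particular $\mathcal R$ is dense in $X$.

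\emph{Step 1: a norm inequality.} We claim that
\begin{equation}\label{eq:norm}
\sup\{\|q\|_K:q\in\mathcal Q_n,\ \|q\|_{\overline O}\le1\}\longrightarrow0 .
\end{equation}
Let $q_n\in\mathcal Q_n$ with $\|q_n\|_{\overline O}\le1$. The function $\frac1n\log|q_n|+v$ is subharmonic on $\C\setminus(K\cup\{0\})$. It is bounded above near $0$ and $\infty$, and it is nonpositive on $K$. The maximum principle gives $|q_n|\le e^{-nv}$, so $q_n\to0$ outside $\Gamma$. Every component of $O$ meets the exterior of $\Gamma$. By Vitali's theorem $q_n\to0$ locally uniformly on $O$, which proves \eqref{eq:norm}.

\emph{Step 2: removing a block of coefficients.}
Let $F=\sum_i\alpha_i(x_i-z)^{-1}\in\mathcal R$. Its $k$th Taylor coefficient at $0$ is the value at $q=t^{-k-1}$ of the functional $q\mapsto\sum_i\alpha_iq(x_i)$. By \eqref{eq:norm} and the Hahn--Banach theorem, this functional is represented on $\mathcal Q_n$ by a measure $\tau_n$ on $\overline O$ whose total variation tends to zero. The function
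\[
g_n(z):=\int\frac{\mathrm d\tau_n(t)}{t-z}
\]
has the same Taylor coefficients as $F$ for $n\le k<n'$, and $\|g_n\|_L\to0$.

For fixed $n$, these finitely many coefficients are continuous in $\|\cdot\|_L$. They take arbitrary values on $\mathcal R$, by a Vandermonde determinant. We can therefore approximate $g_n$ by an element of $\mathcal R$ and then correct these coefficients by a small element of $\mathcal R$. This gives $\widetilde g_n\in\mathcal R$ with the same block of coefficients and with $\|\widetilde g_n\|_L\to0$. So $F-\widetilde g_n\to F$ on $L$, and $(F-\widetilde g_n)^{(n)}$ vanishes to order at least $\lfloor\eps n\rfloor$ at $0$.

\emph{Step 3: Baire's theorem.}
Let $d=\dist(0,K)$ and $0<r_0<d/2$. For every nonempty finite $Y\subset K$, Jensen's formula for $-\log\dist(\cdot,Y)$ on $D(0,2r_0)$ gives
\[
\mu_Y\bigl(\overline{D(0,r_0)}\bigr)\log2\le\log\frac d{d-2r_0}.
\]
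Fix $r_0$ so small that $\mu_Y(\overline{D(0,r_0)})<\eps/2$ for all such $Y$. For integers $j>1/r_0$ put
\begin{align*}
\mathcal A_j&:=\{f\in X\setminus\{0\}:\ n\mu_n(D(0,1/j))\ge\lfloor\eps n\rfloor\text{ for some }n\ge j\},\\
\mathcal B_j&:=\{f\in X\setminus\{0\}:\ \mu_n(\overline{D(0,r_0)})<\eps/2\text{ for some }n\ge j\}.
\end{align*}
No derivative of a nonzero $f\in X$ vanishes identically, so both sets are open by Hurwitz's theorem. The set $\mathcal A_j$ is dense by Step~2. The set $\mathcal B_j$ contains $\mathcal R\setminus\{0\}$ by Theorem~\ref{thm:main}, so it is dense too. Let $f$ lie in the residual set $\bigcap_j(\mathcal A_j\cap\mathcal B_j)$. A vague limit $\mu$ of $\mu_n$ would satisfy both $\mu(\{0\})\ge\eps$ and $\mu(D(0,r_0))\le\eps/2$, which is impossible.
\end{proof}

\section{Consequences for special classes of functions}\label{sec:cons}

\begin{cor}[all zeros of hyperexponential derivatives]
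Let $f$ be as in Theorem~\ref{th:HS}. The limit in that theorem is the one given by Theorem~\ref{thm:main}, and its mass is $\kappa-h$. Suppose that $h\ge1$ and $S/T\sim\tau z^h$ at infinity, and choose $\lambda$ with $h\tau\lambda^h=1$. Then the zeros of $f^{(n)}$, divided by $\lambda n^{1/h}$ and given weight $1/n$, converge vaguely to $\nu_h$ on $\C\setminus\{0\}$. The two limits together carry the full mass $\kappa$.
\end{cor}

\begin{proof}
The function $f'/f$ is rational, with a pole of order $m_i+1$ at $a_i$. So every site is tame, and Theorem~\ref{thm:main}(3) with \eqref{eq:measure} gives the measure in Theorem~\ref{th:HS}. We have $\rho=|z-a_i|$ near $a_i$ and $\rho=|z|+O(1)$ near infinity, so $\mu_\Sigma$ has mass $N-1$. Finally, apply Theorem~\ref{thm:outer} to $f(\lambda z)$.
\end{proof}

\begin{cor}[linear differential equations]
Let $q_0,\dots,q_{k-1}$ be meromorphic on $\C$, and let $f$ solve
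\[
f^{(k)}+q_{k-1}f^{(k-1)}+\dots+q_0f=0
\]
on a domain free of their poles. Then either $f$ extends to an entire function, or the conclusions of Theorem~\ref{thm:branch} hold.
\end{cor}

\begin{proof}
Let $\Sigma$ be the set of poles. The solution continues along every path in $\C\setminus\Sigma$. Near $a\in\Sigma$, the matrix of the associated first-order system is $O(|z-a|^{-m-1})$ for some $m\ge1$. Gr\"onwall's inequality along radii gives the bound in Definition~\ref{def:order}.
\end{proof}

\section{Open problems}\label{sec:open}

\paragraph{Singular sets of zero length.}
The law holds below dimension one and fails for a Cantor set of finite length. We do not know whether it holds for every closed set of zero length. Such a set can carry harmonic measure of a simply connected domain, so the proof of Theorem~\ref{thm:nogap} does not decide this.

\paragraph{Branch points of infinite order.}
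Theorem~\ref{thm:main} needs no growth condition, whereas Theorem~\ref{thm:branch} assumes finite order. We have not determined the exact growth allowed at a branch point.

\end{document}
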